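\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Calkin algebra and a shear]{The Calkin algebra, a shear of the torus, and strongly self-absorbing \cstar-algebras}
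\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Farah's theorem that the Calkin algebra is not isomorphic to the corona of $\cO_\infty\otimes\cK$, or of the stabilization of any separable, unital, $\cZ$-stable \cstar-algebra. Three explicit unitaries on $\ell_2((\bbQ/\bbZ)^2)$ generate a subalgebra of the Calkin algebra whose relative commutant has a character. This follows from a direct counting argument, with no appeal to Kazhdan's property (T). In the corona of a $\sigma$-unital $\cZ$-stable \cstar-algebra, the relative commutant of a separable subalgebra never has a character.
\end{abstract}

\maketitle

Brown, Douglas, and Fillmore asked whether an automorphism of the Calkin algebra $\cQ(H)$ can reverse its K-theory (\cite{BDF}). The corona $\cQ(\cO_\infty\otimes\cK)$ has such an automorphism, and it is simple and purely infinite with the same K-groups as $\cQ(H)$. This led S.~Zhang to ask whether the two algebras are isomorphic (see the introduction to \cite{Farah}). The answer is the main result of \cite{Farah}.

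\begin{theoremi}[Farah]\label{T.A}
The \cstar-algebras $\cQ(H)$ and $\cQ(\cO_\infty\otimes\cK)$ are not isomorphic.
\end{theoremi}

We give a simpler proof of this theorem and of its extension to $\cZ$-stable algebras. As in \cite{Farah}, the coronas are distinguished by the relative commutants of their separable subalgebras. We ask only whether such a commutant has a \emph{character}, that is, a nonzero multiplicative linear functional. The following is proved in \S\ref{S.W}.

\begin{theoremi}\label{T.B}
There is a \cstar-subalgebra $\cW$ of $\cQ(H)$, generated by three unitaries, such that $\cQ(H)\cap\cW'$ has a character. In particular, the only simple \cstar-subalgebra of $\cQ(H)\cap\cW'$ containing $1_{\cQ(H)}$ is $\bbC 1$.
\end{theoremi}

The proof of the corresponding result in \cite{Farah} builds on Wassermann's extension (\cite{Wassermann}). It starts from a Kazhdan group with infinitely many finite-dimensional irreducible representations, and it uses Kazhdan projections and a quantitative form of Schur's Lemma. The generalization by Farah and Szab\'o (\cite{FaSz}) also rests on property (T) groups and a refinement of Schur's Lemma. Our proof uses no representation theory. The three unitaries come from a shear, the flip, and a coordinate function of the rational torus. The matrix entries of an operator that essentially commutes with them define a finitely additive measure on the torus, and this measure must sit at the origin because too many of its sheared pieces are disjoint.

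This counting argument (Lemma~\ref{L.shear}) is not new. It is a qualitative form of the one used to prove relative property (T) for $\bbZ^2\leq\bbZ^2\rtimes\SL_2(\bbZ)$ (\cite{Burger}, \cite{Shalom}, \cite[\S 4.2]{BHV}). Measures concentrating near the diagonal were used to study rigid actions by Ioana (\cite{Ioana}), and the same pair of groups obstructs lifting properties in \cite{ISW}. What we add is the observation that the argument applies directly to the matrix of an operator, and that making the operator almost diagonal is enough to produce a character.

The second half of the proof concerns the other corona.

\begin{theoremi}\label{T.C}
Suppose that $D$ is a separable, unital \cstar-algebra, that $A$ is a $\sigma$-unital, non-unital \cstar-algebra with $A\cong A\otimes D^{\otimes\bbN}$, and that $B$ is a separable \cstar-subalgebra of $\cQ(A)$.
\begin{enumerate}
\item\label{C.1} If $D$ has no characters, then $\cQ(A)\cap B'$ has no characters.
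\item\label{C.2} If $D$ is strongly self-absorbing, then it embeds unitally into $\cQ(A)\cap B'$.
\end{enumerate}
\end{theoremi}

Only \eqref{C.1}, proved in \S\ref{S.Q(A)}, is needed to distinguish the coronas. Its proof requires neither paths of unitaries nor $K_1$-injectivity. Part \eqref{C.2} is due to Farah for stabilizations of separable unital algebras (\cite[Theorem~C]{Farah}) and to Farah and Szab\'o in general (\cite{FaSz}). We derive it in \S\ref{S.saturation} for completeness. Both parts come from a pair of order zero maps, and we claim no novelty for this device: such a pair, and the passage to the join in \S\ref{S.saturation}, appear in the equivariant extension of \cite{FaSz} by Li, Pagliero, and Szab\'o (\cite{LPS}). Characters of central sequence algebras were studied as an obstruction to $\cZ$-stability by Kirchberg and R\o rdam (\cite{KiRo}).

\begin{corollaryi}[\cite{Farah}, \cite{FaSz}]\label{C.D}
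If $A$ is $\sigma$-unital and $\cZ$-stable, then $\cQ(A)\not\cong\cQ(H)$. In particular, $\cQ(A\otimes\cK)\not\cong\cQ(H)$ for every separable, unital, $\cZ$-stable $A$, and hence for every Elliott-classifiable $A$.
\end{corollaryi}

\begin{proof}[Proof of Theorem~\ref{T.A} and Corollary~\ref{C.D}]
Each $D\in\{\cO_\infty,\cZ\}$ is simple, infinite-dimensional, and isomorphic to $D^{\otimes\bbN}$ (see \S\ref{S.ssa}). Thus Theorem~\ref{T.C}~\eqref{C.1} applies to $\cO_\infty\otimes\cK$ and to every non-unital, $\sigma$-unital, $\cZ$-stable algebra (a unital algebra has zero corona). An isomorphism of $\cQ(H)$ onto the corona of one of these algebras would send $\cW$ to a separable subalgebra whose relative commutant has a character, a contradiction.
\end{proof}

\section{Terminology, notation, and background}\label{S.Terminology}

\subsection{Terminology and notation}
We write $\cM(A)$ for the multiplier algebra of $A$ and $\cQ(A):=\cM(A)/A$ for its corona. With $\cK$ the compact operators on a separable, infinite-dimensional Hilbert space $H$, we have $\cQ(H)=\cQ(\cK)$. The image of a multiplier $T$ in the corona is denoted $\dot T$. Tensor products are minimal.

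\subsection{Strongly self-absorbing \cstar-algebras}\label{S.ssa}
A separable, unital \cstar-algebra $D\not\cong\bbC$ is \emph{strongly self-absorbing} if $d\mapsto d\otimes 1$ is approximately unitarily equivalent to an isomorphism of $D$ onto $D\otimes D$. Such $D$ is simple, nuclear, and isomorphic to $D^{\otimes\bbN}$. The Cuntz algebra $\cO_\infty$ and the Jiang--Su algebra $\cZ$ are examples. For these facts see \cite[\S 1]{ToWi}. An algebra $A$ is \emph{$D$-stable} if $A\cong A\otimes D$.

\subsection{Quasicentral approximate units}
The following is standard (\cite[\S 1]{Arveson}), and we recall the proof.

\begin{lemma}\label{L.qc}
Suppose that $(q_k)$ is a sequence of positive contractions forming an approximate unit of $A$, with $q_{k+1}q_k=q_k$, and that $b_j\in\cM(A)$ for $j\geq1$. Then the convex hull of the $q_k$ contains an approximate unit $(e_n)_{n\geq 1}$ of $A$ such that $e_me_n=e_n$ for $m>n$ and $\|[e_n,b_j]\|\leq2^{-n}$ for $j\leq n$.
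\end{lemma}

\begin{proof}
Since $q_k\to1$ $\sigma$-weakly in $A^{**}\supseteq\cM(A)$, the tuples $([q_k,b_j])_{j\leq n}$ converge to $0$ weakly in $A^n$. By Mazur's theorem, every tail of $(q_k)$ has a convex combination $e_n$ satisfying the required estimate. Choose the $e_n$ in turn, each from a tail beyond all the indices used before.
\end{proof}

Every $\sigma$-unital \cstar-algebra has a sequence $(q_k)$ as in the lemma, obtained by functional calculus from a strictly positive element.

\section{The \cstar-algebra $\cW$}\label{S.W}

Let $X:=(\bbQ/\bbZ)^2$ and $H:=\ell_2(X)$, with the standard basis $\delta_x$, for $x\in X$. For $T\in\cB(H)$ write $T(x,y):=\langle T\delta_y,\delta_x\rangle$. Consider two automorphisms and one character of the group $X$:
\[
s(a,b):=(a+3b,b),\qquad r(a,b):=(b,a),\qquad \gamma(a,b):=e^{2\pi ib}.
\]

\begin{definition}\label{D.W}
Define unitaries on $H$ by
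\[
u_s\delta_x:=\delta_{s(x)},\qquad u_r\delta_x:=\delta_{r(x)},\qquad w\delta_x:=\gamma(x)\delta_x,
\]
and let $\cW:=\cst(\dot u_s,\dot u_r,\dot w)\subseteq\cQ(H)$.
\end{definition}

The subgroup $X_n:=\{x\in X\mid nx=0\}$ has $n^2$ elements and is preserved by $s$ and $r$. Hence, for a fixed nonprincipal ultrafilter $\cU$ on $\bbN$,
\[
\mu(f):=\lim_{n\to\cU}\frac1{n^2}\sum_{y\in X_n}f(y)
\]
is a state on $\ell_\infty(X)$ that is invariant under $s$ and $r$ and vanishes on $c_0(X)$. Recall also that if $K$ is compact, then $y\mapsto\|K\delta_y\|$ belongs to $c_0(X)$.

The next proposition says that operators in the essential commutant of our three unitaries are diagonal on average.

\begin{proposition}\label{P.diagonal}
If $\dot T\in\cQ(H)\cap\cW'$, then the function
\[
\Delta_T(y):=\|T\delta_y-T(y,y)\delta_y\|^2
\]
satisfies $\mu(\Delta_T)=0$.
\end{proposition}

We first deduce Theorem~\ref{T.B} from it.

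\begin{proof}[Proof of Theorem~\ref{T.B}]
The set $\{f\in\ell_\infty(X)\mid\mu(|f|)=0\}$ is a proper ideal that includes $c_0(X)$. Fix a character $p$ of $\ell_\infty(X)$ that vanishes on it. Then
\[
\chi(\dot T):=p\bigl(y\mapsto T(y,y)\bigr)
\]
is a well-defined state on $\cQ(H)$. For $S$ and $T$ in $\cB(H)$ we have
\[
|(ST)(y,y)-S(y,y)T(y,y)|^2=|\langle S(T\delta_y-T(y,y)\delta_y),\delta_y\rangle|^2\leq\|S\|^2\Delta_T(y).
\]
If $\dot T\in\cQ(H)\cap\cW'$, then $p(\Delta_T)=0$ by Proposition~\ref{P.diagonal}. Applying $p$ to the inequality gives $\chi(\dot S\dot T)=\chi(\dot S)\chi(\dot T)$. Thus $\chi$ restricts to a character of $\cQ(H)\cap\cW'$. This character is injective on every simple \cstar-subalgebra containing the unit, which gives the last assertion.
\end{proof}

In the rest of this section, points of $X$ are written as pairs $(a,b)$ of rationals in $(-\frac12,\frac12]$, and $E_\varepsilon:=\{(a,b)\in X\mid |b|\geq\varepsilon\}$.

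\begin{lemma}\label{L.shear}
Suppose that $\nu$ is a finite, finitely additive, positive measure on the power set of $X$, invariant under $s$ and $r$, and that $\nu(E_\varepsilon)=0$ for all $\varepsilon>0$. Then $\nu(X\setminus\{0\})=0$.
\end{lemma}

\begin{proof}
Let $Y:=\{(a,b)\mid |a|\leq|b|,\ b\neq0\}$. Since $X\setminus\{0\}=Y\cup r[Y]$, it suffices to prove $\nu(Y)=0$. Fix $k\geq1$ and let $Y_k:=Y\setminus E_{1/(6k)}$, so that $\nu(Y_k)=\nu(Y)$. If $(a,b)\in Y_k$ and $0\leq j<k$, then $|a+3jb|<\frac12$. Hence $s^j(a,b)=(a+3jb,b)$ with no reduction modulo $1$, and the ratio of its coordinates lies in $[3j-1,3j+1]$. The sets $s^j[Y_k]$, for $0\leq j<k$, are therefore pairwise disjoint. This gives $k\,\nu(Y)\leq\nu(X)$, and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.diagonal}]
For $E\subseteq X$ let
\[
f_E(y):=\sum_{z\in E}|T(y+z,y)|^2\qquad\text{and}\qquad\nu(E):=\mu(f_E).
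\]
Then $\nu$ is a finitely additive positive measure with $\nu(X)\leq\|T\|^2$, and $f_{X\setminus\{0\}}=\Delta_T$. It remains to check the other two assumptions of Lemma~\ref{L.shear}.

Let $g$ be $s$ or $r$, and let $P_{y+E}$ be the projection onto $\ell_2(y+E)$. Since $g$ is additive and $(u_g^*Tu_g)(x,y)=T(g(x),g(y))$, we have
\[
f_E(y)=\|P_{y+E}T\delta_y\|^2\qquad\text{and}\qquad f_{g[E]}(g(y))=\|P_{y+E}u_g^*Tu_g\delta_y\|^2.
\]
As $u_g^*Tu_g-T$ is compact, these two functions of $y$ differ by an element of $c_0(X)$. Since $\mu$ is $g$-invariant, $\nu(g[E])=\nu(E)$.

The operator $K:=wTw^*-T$ is also compact, and
\[
K(y+z,y)=(\gamma(z)-1)\,T(y+z,y).
\]
For $z=(a,b)\in E_\varepsilon$ we have $|\gamma(z)-1|=2|\sin\pi b|\geq4\varepsilon$. Therefore $(4\varepsilon)^2f_{E_\varepsilon}(y)\leq\|K\delta_y\|^2$, and $\nu(E_\varepsilon)=0$.
\end{proof}

\section{Characters and the corona $\cQ(A)$}\label{S.Q(A)}

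Throughout this section and the next, $A$, $D$, and $B$ are as in Theorem~\ref{T.C}.

\begin{lemma}\label{L.two}
There are positive linear maps $\varphi_0,\varphi_1\colon D\to\cQ(A)\cap B'$ with commuting ranges such that $\varphi_0(1)+\varphi_1(1)=1$ and
\begin{equation}\label{Eq.oz}
\varphi_i(c)\varphi_i(d)=\varphi_i(cd)\varphi_i(1)\qquad\text{for $c,d\in D$ and $i=0,1$.}
\end{equation}
\end{lemma}

Again we begin with the application.

\begin{proof}[Proof of Theorem~\ref{T.C}~\eqref{C.1}]
If $\chi$ is a character of $\cQ(A)\cap B'$, then $\lambda:=\chi(\varphi_i(1))$ is nonzero for some $i$. By \eqref{Eq.oz}, $\lambda^{-1}\chi\circ\varphi_i$ is a character of~$D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.two}]
Write $A=A_0\otimes D^{\otimes\bbN}$ with $A_0\cong A$, and identify $A_0$ with $A_0\otimes1$. Let $\theta_k\colon D\to\cM(A)$ be the unital embedding onto the $k$-th tensor factor. The ranges of the $\theta_k$ commute with one another and with $A_0$, and $\lim_k\|[\theta_k(d),a]\|=0$ for all $d\in D$ and $a\in A$.

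Fix $b_j\in\cM(A)$ and $d_j\in D$, for $j\geq1$, such that the $\dot b_j$ are dense in $B$ and the $d_j$ are dense in the unit ball of $D$. An approximate unit of $A_0$ is also one of $A$, so we can choose $(e_n)$ as in Lemma~\ref{L.qc} inside $A_0$. Let $e_0:=0$ and $g_n:=e_{n+1}-e_n$ for $n\geq0$. These are commuting positive contractions such that $\sum_ng_n=1$ strictly, $g_mg_n=0$ for $|m-n|\geq2$, and $e_mg_n=0$ for $n>m$. Since $g_nb_j\in A$, we can choose $k(0)<k(1)<\cdots$ so that $\sigma_n:=\theta_{k(n)}$ satisfies
\[
\|[\sigma_n(d_l),g_nb_j]\|\leq2^{-n}\qquad\text{for all $j,l\leq n$.}
\]
Let
\[
\Phi_0(d):=\sum_{n\text{ even}}g_n\sigma_n(d),\qquad\Phi_1(d):=\sum_{n\text{ odd}}g_n\sigma_n(d).
\]
The terms of each series are pairwise orthogonal and of norm at most $\|d\|$, and each $e_m$ annihilates all but finitely many of them on both sides. Both series therefore converge strictly, and they define positive contractive linear maps from $D$ into $\cM(A)$. Their ranges commute, $\Phi_0(1)+\Phi_1(1)=1$, and by orthogonality
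\[
\Phi_i(c)\Phi_i(d)=\sum_{n\equiv i\ (\mathrm{mod}\ 2)}g_n^2\sigma_n(cd)=\Phi_i(cd)\Phi_i(1).
\]
Finally, since $g_n$ commutes with $\sigma_n(d_l)$,
\[
[g_n\sigma_n(d_l),b_j]=[\sigma_n(d_l),g_nb_j]+[g_n,b_j]\sigma_n(d_l).
\]
This element of $A$ has norm at most $3\cdot2^{-n}$ once $n\geq\max(j,l)$. Hence $[\Phi_i(d_l),b_j]$ is the sum of an absolutely convergent series in $A$. By density, the composition $\varphi_i$ of $\Phi_i$ with the quotient map takes values in $\cQ(A)\cap B'$.
\end{proof}

The proofs of Theorem~\ref{T.A}, Theorem~\ref{T.B}, and Corollary~\ref{C.D} are now complete.

\section{$D$-saturation of the corona $\cQ(A)$}\label{S.saturation}

This section is not used above. Suppose that $D$ is strongly self-absorbing. Like \cite{Farah}, we use the following consequence of \cite[Theorem~2.2]{DaWi} and \cite[Remark~3.3]{Winter}: there is a continuous path of unitaries $v_t$, for $0\leq t<1$, in $D\otimes D$ such that $v_0=1$ and $\lim_{t\to1}v_t(d\otimes1)v_t^*=1\otimes d$ for all $d\in D$. This path defines a unital $^*$-homomorphism from $D$ into the \emph{join}
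\[
J:=\{F\in C([0,1],D\otimes D)\mid F(0)\in D\otimes1,\ F(1)\in1\otimes D\}.
\]

\begin{proof}[Proof of Theorem~\ref{T.C}~\eqref{C.2}]
Since $D$ is simple and $\cQ(A)\neq0$, it suffices to find a unital $^*$-homomorphism from $J$ into the algebra $C:=\cst(\varphi_0[D],\varphi_1[D])$, with $\varphi_i$ as in Lemma~\ref{L.two}. Define $\iota_i\colon D\to J$ by
\[
\iota_0(d)(t):=(1-t)\,d\otimes1,\qquad\iota_1(d)(t):=t\,(1\otimes d).
\]
The \cstar-algebra generated by their ranges contains $C([0,1])$ and has the same image as $J$ under every point evaluation. By a partition of unity argument it is equal to $J$.

The element $\varphi_1(1)=1-\varphi_0(1)$ is central in $C$, so an irreducible representation $\rho$ of $C$ sends it to a scalar $t\in[0,1]$. If $0<t<1$, then by \eqref{Eq.oz} the maps $(1-t)^{-1}\rho\circ\varphi_0$ and $t^{-1}\rho\circ\varphi_1$ are commuting unital representations of $D$. Since $D$ is nuclear, they define a representation of $D\otimes D$. If $t=0$, then $\rho\circ\varphi_1=0$ by positivity, and $\rho\circ\varphi_0$ is a representation of $D\cong D\otimes1$. The case $t=1$ is symmetric. In each case, composing with the evaluation at $t$ gives a representation $\tilde\rho$ of $J$ such that $\tilde\rho\circ\iota_i=\rho\circ\varphi_i$ for $i=0,1$.

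As $\rho$ was arbitrary, the norm of a $^*$-polynomial in the elements $\varphi_i(d)$ is at most the norm of the same polynomial in the elements $\iota_i(d)$. Thus $\iota_i(d)\mapsto\varphi_i(d)$ extends to a $^*$-homomorphism from $J$ to $C$. It is unital because $\iota_0(1)+\iota_1(1)=1$.
\end{proof}

\section{Concluding remarks}

Any algebra as in Theorem~\ref{T.B} gives a non-invertible extension, so \S\ref{S.W} also reproves Anderson's theorem that $\Ext$ need not be a group (\cite{Anderson}). Indeed, by Voiculescu's theorem (see \cite{Arveson}) the trivial extensions form the neutral element of $\Ext(\cW)$. If the inclusion $\tau\colon\cW\to\cQ(H)$ had an inverse $\sigma$, then $\tau$ would be unitarily equivalent to $\tau\oplus\tau\oplus\sigma$. The first two summands would give two isometries with orthogonal ranges in $\cQ(H)\cap\cW'$, and an algebra with a character contains no such pair.

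The paper \cite{Farah} also contains results on path algebras and on uniqueness of embeddings, and \cite{FaSz} proves that $D$-stability of a separable algebra can be recovered from its stable corona. These results play no role in distinguishing the coronas above, and we have not attempted to reprove them.

\begin{thebibliography}{99}

\bibitem{Anderson} J. Anderson, \emph{A \cstar-algebra $A$ for which $\Ext(A)$ is not a group}, Ann. of Math. (2) \textbf{107} (1978), 455--458.

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of \cstar-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BDF} L. G. Brown, R. G. Douglas, and P. A. Fillmore, \emph{Extensions of \cstar-algebras and K-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem{Burger} M. Burger, \emph{Kazhdan constants for $\SL(3,\bbZ)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

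\bibitem{DaWi} M. Dadarlat and W. Winter, \emph{On the KK-theory of strongly self-absorbing \cstar-algebras}, Math. Scand. \textbf{104} (2009), 95--107.

\bibitem{Farah} I. Farah, \emph{The Calkin algebra, Kazhdan's property (T), and strongly self-absorbing \cstar-algebras}, arXiv:2208.12301.

\bibitem{FaSz} I. Farah and G. Szab\'o, \emph{Coronas and strongly self-absorbing \cstar-algebras}, arXiv:2411.02274.

\bibitem{Ioana} A. Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $\SL_2(\bbZ)$ on $\mathbb T^2$}, arXiv:0901.1874.

\bibitem{ISW} A. Ioana, P. Spaas, and M. Wiersma, \emph{Cohomological obstructions to lifting properties for full \cstar-algebras of property (T) groups}, arXiv:2006.01874.

\bibitem{KiRo} E. Kirchberg and M. R\o rdam, \emph{When central sequence \cstar-algebras have characters}, Internat. J. Math. \textbf{26} (2015), 1550049.

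\bibitem{LPS} X. Li, M. Pagliero, and G. Szab\'o, \emph{Corona algebras and strongly self-absorbing \cstar-dynamics}, arXiv:2503.07515.

\bibitem{Shalom} Y. Shalom, \emph{Bounded generation and Kazhdan's property (T)}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 145--168.

\bibitem{ToWi} A. S. Toms and W. Winter, \emph{Strongly self-absorbing \cstar-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Wassermann} S. Wassermann, \emph{\cstar-algebras associated with groups with Kazhdan's property T}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\bibitem{Winter} W. Winter, \emph{Strongly self-absorbing \cstar-algebras are $\cZ$-stable}, J. Noncommut. Geom. \textbf{5} (2011), 253--264.

\end{thebibliography}

\end{document}
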